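\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Concentration of selfdecomposable distributions]{Concentration functions of tempered stable and selfdecomposable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp inequality of Sperner and Brunn--Minkowski type for independent selfdecomposable random variables, without symmetry, log-concavity or moment assumptions. It shows that L\'evy's concentration function of a weighted sum is log-concave in the logarithms of the weights and of the interval length, and this leads to a characterization of selfdecomposable L\'evy processes. It also shows that, among functions with prescribed lower bounds on their slopes, the linear one has the most concentrated distribution. Sharp density bounds for equations driven by tempered stable processes follow.
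\end{abstract}
\maketitle

\section{Introduction}

Tempered stable distributions, among them the bilateral Gamma and the CGMY distributions, are widely used in financial modeling. Their densities are in general not explicit, so that one depends on structural results. K\"uchler and Tappe \cite[Sec.~7]{KT} obtain such results from selfdecomposability, by way of Yamazato's unimodality theorem \cite{Yamazato} and its refinements \cite{SY}.

Unimodality concerns a single distribution. It does not tell us how concentration changes when the summands of a model are reweighted, or when they enter nonlinearly. For log-concave distributions, such questions belong to Brunn--Minkowski theory. However, the tail asymptotics in \cite[Sec.~7]{KT} show that tempered stable densities with positive indices are not log-concave. Usually they are not symmetric either, and the position of the mode is unknown.

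Our aim is to answer both questions for all selfdecomposable distributions on the line. Let
\[
Q(X,h)=\sup_{y\in\R}\P(y\le X\le y+h),\quad h\ge0
\]
be L\'evy's concentration function. For $a\in(0,\infty)^n$, let $\ell_a(A)$ be the largest length that a coordinatewise increasing curve can spend in $A\subset\R^n$, where length is measured by $a\cdot x$. Our main result, Theorem~\ref{thm-main}, states that every vector $X$ with independent selfdecomposable coordinates satisfies
\begin{equation}\label{intro}
\P(X\in A)\,\P(X\in B)\le Q\bigg(\sum_{i=1}^n\sqrt{a_ib_i}\,X_i,\ \sqrt{\ell_a(A)\,\ell_b(B)}\bigg)^2 .
\end{equation}
Equality holds if $a=b$ and $A=B$ is a slab $\{y\le a\cdot x\le y+h\}$ of maximal probability.

For two slabs, (\ref{intro}) says that $\ln Q(\sum_ie^{t_i}X_i,e^{t_0})$ is concave in $(t_0,\ldots,t_n)$. This is a (B)-inequality. Such inequalities were proved for Gaussian measures in \cite{CFM}, and for certain Gaussian mixtures, including symmetric stable laws of index at most one, in \cite{ENT}. The logarithmic Brunn--Minkowski inequality has recently been established \cite{OpenAI,LSX}, and versions for log-concave summands without symmetry, in all dimensions, appear in \cite[Sec.~6]{Dar}. The summands treated here need be neither symmetric nor log-concave. We also prove a converse, which shows that selfdecomposability is the exact hypothesis for L\'evy processes.

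For $a=b$ and $A=B$, inequality (\ref{intro}) is an analogue of Erd\H{o}s' extension of Sperner's theorem \cite{Erdos}. Exact results of this kind are known under log-concavity, see \cite{Harper} for products of partially ordered sets and \cite{MPV} for the uniform distribution on the cube. For general independent variables, \cite{AGKW} gives bounds of Kolmogorov--Rogozin type with universal constants.

The proof adapts the bisection method of \cite{PW,LS} and the parallel cuts from the Hadwiger--Ohmann proof of the Brunn--Minkowski inequality, see \cite{Gardner}. The additional step is to cut, in logarithmic coordinates, along increasing lines in such a way that both parts keep the mode of the sum. A cut can preserve only one real condition. We therefore do not settle whether non-symmetric selfdecomposable distributions on $\R^d$, $d\ge2$, are unimodal.

Section~\ref{sec-class} provides notation and approximation results, and Section~\ref{sec-bisection} constructs the cuts. We prove (\ref{intro}) in Section~\ref{sec-main}. Section~\ref{sec-char} contains the characterization of selfdecomposability, and Section~\ref{sec-sde} deals with nonlinear functionals and stochastic equations.

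\section{Selfdecomposable distributions and concentration functions}\label{sec-class}

We begin with the class of distributions for which (\ref{intro}) will be proved. An infinitely divisible distribution on $\R$ is selfdecomposable if and only if its L\'evy measure is
\begin{equation}\label{k}
F(dx)=\frac{k(x)}{|x|}\,dx,
\end{equation}
where $k$ is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$, see \cite[Cor.~15.11]{Sato}. Tempered stable distributions correspond to
\[
k(\pm x)=\alpha^{\pm}x^{-\beta^{\pm}}e^{-\lambda^{\pm}x},\quad x>0
\]
with $\alpha^\pm,\lambda^\pm>0$ and $\beta^\pm\in[0,2)$.

A non-zero finite measure on $\R$ is log-concave if it is a point mass or has a log-concave density. We shall use that log-concave probability measures on $\R^d$ are closed under affine maps and weak limits \cite{Borell}. Lebesgue measure is denoted by $|\cdot|$, and inequalities between vectors are meant coordinatewise.

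\begin{definition}
Let $\mathcal G$ be the set of all $\gamma\in C^1(\R)$ such that $\gamma'$ is positive and log-convex. A random variable is \emph{elementary} if it is of the form $\gamma(T)$, where $\gamma\in\mathcal G$ and $T$ has a log-concave law with compact support. We denote by $\mathcal C$ the weak closure of the laws of finite sums of independent elementary random variables.
\end{definition}

The set $\mathcal G$ contains $t$, $e^t$ and $-e^{-t}$. It is closed under sums, and under composition on either side with increasing affine maps. The class $\mathcal C$ is closed under convolution.

\begin{lemma}\label{lemma-class}
All log-concave and all selfdecomposable distributions belong to $\mathcal C$.
\end{lemma}

\begin{proof}
By conditioning $T$ on large intervals, we see that $\mathcal C$ contains the law of $\gamma(T)$ for every log-concave $T$ and every $\gamma\in\mathcal G$. Thus it contains all log-concave laws. It also contains the law of $vU^{m/c}$ for $U$ uniform on $(0,1)$, $v\ne0$ and $m,c>0$, because $\pm\ln U$ is log-concave. For $m\to\infty$ we have
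\begin{align*}
\E\big[e^{izvU^{m/c}}\big]^m&=\bigg(1+\frac cm\int_0^1(e^{izvr}-1)\,r^{c/m-1}dr\bigg)^m\\
&\to\exp\bigg(c\int_0^1(e^{izvr}-1)\frac{dr}r\bigg).
\end{align*}
The limit has the L\'evy measure (\ref{k}) with $k=c$ between $0$ and $v$, and $k=0$ elsewhere. Taking convolutions, also with normal laws and point masses, we obtain all selfdecomposable laws for which $k$ is a bounded step function with finitely many steps. A general $k$ is almost everywhere the increasing limit of such functions. If the other two entries of the generating triplet are kept fixed, the characteristic functions converge by dominated convergence.
\end{proof}

\begin{lemma}\label{lemma-usc}
If $X_m\to X$ in law and $h_m\to h\ge 0$, then
\[
\limsup_{m\to\infty}Q(X_m,h_m)\le Q(X,h).
\]
\end{lemma}

\begin{proof}
We may assume that $\P(y_m\le X_m\le y_m+h_m)$ converges to the upper limit, and that this limit is positive. By tightness, $y_m\to y\in\R$ along a subsequence. By the portmanteau theorem, the limit is at most $\P(y-\delta\le X\le y+h+\delta)$ for every $\delta>0$.
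\end{proof}

Since $Q(X,\cdot)$ is subadditive, the limit
\[
M(X):=\lim_{h\downarrow0}Q(X,h)/h=\sup_{h>0}Q(X,h)/h\in(0,\infty]
\]
exists. It is the essential supremum of the density of $X$, and it is infinite if there is no density.

\begin{definition}
Let $a\in(0,\infty)^n$. An \emph{$a$-chain} is a coordinatewise nondecreasing map $c:\R\to\R^n$ with $a\cdot c(u)=u$ for all $u$. For a Borel set $A\subset\R^n$ we put
\[
\ell_a(A):=\sup\big\{|c^{-1}(A)|: c\text{ is an $a$-chain}\big\}.
\]
\end{definition}

The $i$-th coordinate of an $a$-chain is Lipschitz with constant $1/a_i$. For the slab $A=\{y\le a\cdot x\le y+h\}$ we have $\ell_a(A)=h$.

\begin{lemma}\label{lemma-thick}
Let $A$ be compact, and let $A_\delta$ be its closed $\delta$-neighborhood. Then $\ell_a(A_\delta)\to\ell_a(A)$ for $\delta\downarrow0$.
\end{lemma}

\begin{proof}
Let $c_m$ be $a$-chains with $|c_m^{-1}(A_{1/m})|\ge l>0$. These preimages lie in a fixed bounded interval. By the Arzel\`a--Ascoli theorem, we may pass to a subsequence which converges locally uniformly to an $a$-chain $c$. A point belonging to infinitely many of the remaining preimages belongs to $c^{-1}(A)$. Hence $|c^{-1}(A)|\ge l$ by Fatou's lemma.
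\end{proof}

\section{Bisection of product measures}\label{sec-bisection}

Here we show how two elementary variables can be replaced by a single one without moving the mode of a smoothed sum.

Let $\phi_\epsilon$ be the density of $N(0,\epsilon^2)$. A \emph{kernel} is a positive multiple of $\one_I*\phi_\epsilon$, where $I$ is a compact interval of positive length. We fix a kernel $\kappa$. For a bounded random variable $S$, the function
\begin{equation}\label{smooth}
y\mapsto\E[\kappa(y-S)]
\end{equation}
is smooth and positive, and it vanishes at $\pm\infty$. We call such a function \emph{strictly unimodal} if it has only one critical point. Its derivative is then positive to the left of this point and negative to the right. Let $\mathrm U(n)$ be the statement that (\ref{smooth}) is strictly unimodal whenever $S$ is a sum of at most $n$ independent elementary variables.

\begin{lemma}\label{lemma-U1}
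The statement $\mathrm U(1)$ holds.
\end{lemma}

\begin{proof}
If $T$ has the density $p$, then $\gamma(T)$ has the density $(p/\gamma')\circ\gamma^{-1}$ on $\gamma(\R)$. It is unimodal, because $p/\gamma'$ is log-concave. Hence, also if $S$ is constant, the convolution $u$ of the law of $S$ with $\one_I$ is unimodal \cite{Ibragimov}, say about $x_0$. The function $u$ is bounded, non-zero and compactly supported, so that $(x-x_0)\,du(x)$ is a non-zero negative measure. Therefore
\[
e^{(y-x_0)^2/(2\epsilon^2)}(u*\phi_\epsilon)'(y)=\int e^{(y-x_0)(x-x_0)/\epsilon^2}\phi_\epsilon(x-x_0)\,du(x)
\]
is strictly decreasing in $y$, and it has at most one zero.
\end{proof}

Now let $n\ge2$, and let $\gamma_1(T_1),\ldots,\gamma_n(T_n)$ be independent and elementary. Suppose that $T_1,T_2$ have densities $p_1,p_2$ with supports $I_1,I_2$. A \emph{cell} is a compact convex set $C\subset I_1\times I_2$ with non-empty interior which is closed under coordinatewise minima and maxima. We set
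\begin{align}
r(y)&:=\E\Big[\kappa\Big(y-\sum_{i\ge3}\gamma_i(T_i)\Big)\Big],\notag\\
f_C(y)&:=\int_C r\big(y-\gamma_1(s)-\gamma_2(t)\big)\,p_1(s)p_2(t)\,ds\,dt.\label{fC}
\end{align}

\begin{lemma}\label{lemma-cut}
Assume $\mathrm U(n-1)$. Let $C$ be a cell with $f_C'(m)=0$. Then some line through the centroid of $C$ divides $C$ into two cells $C',C''$ with
\[
f_{C'}'(m)=f_{C''}'(m)=0.
\]
Each of these cells has area at most $\frac59|C|$.
\end{lemma}

\begin{proof}
For $s$ in the interior of the first projection of $C$, the section of $C$ is an interval $[l(s),u(s)]$ of positive length. The functions $l$ and $u$ are nondecreasing, because $C$ is closed under minima and maxima. We put
\[
\chi_s(t):=r'\big(m-\gamma_1(s)-\gamma_2(t)\big)p_2(t),\qquad J(s):=\int_{l(s)}^{u(s)}\chi_s(t)\,dt,
\]
and we claim that
\begin{equation}\label{cross}
s<s'\ \text{ and }\ J(s)\ge0\quad\Longrightarrow\quad J(s')\ge0.
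\end{equation}
By $\mathrm U(n-1)$, the function $g(y)=\int_{l(s)}^{u(s)}r(y-\gamma_2(t))p_2(t)\,dt$ is strictly unimodal. Since $g'(m-\gamma_1(s))=J(s)\ge0$, we obtain
\begin{equation}\label{pos}
\int_{l(s)}^{u(s)}\chi_{s'}(t)\,dt=g'(m-\gamma_1(s'))>0.
\end{equation}
The function $r$ is strictly unimodal as well. Thus there is $t_0\in[-\infty,\infty]$ with $\chi_{s'}\le0$ on $(-\infty,t_0)$ and $\chi_{s'}\ge0$ on $(t_0,\infty)$, and (\ref{pos}) forces $t_0<u(s)$. If $l(s')\ge t_0$, then clearly $J(s')\ge0$. Otherwise
\[
J(s')=\int_{l(s)}^{u(s)}\chi_{s'}-\int_{l(s)}^{l(s')}\chi_{s'}+\int_{u(s)}^{u(s')}\chi_{s'}>0.
\]
This proves (\ref{cross}).

As $\int Jp_1=f_C'(m)=0$, it follows that $f'_{C\cap\{s\ge c\}}(m)\ge0$ for all $c$. Interchanging the coordinates gives $f'_{C\cap\{t\ge c\}}(m)\ge0$. Let $(s_*,t_*)$ be the centroid of $C$, and put
\[
H_\theta:=\{(s,t):(t-t_*)\cos\theta\ge(s-s_*)\sin\theta\},\quad\theta\in[0,\pi/2].
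\]
The continuous function $\theta\mapsto f'_{C\cap H_\theta}(m)$ is nonnegative at $0$ and nonpositive at $\pi/2$, so it has a zero. Both closed half-planes bounded by $\partial H_\theta$ are closed under minima and maxima, and hence both parts of $C$ are cells. The bound on their areas is Gr\"unbaum's inequality \cite{Grunbaum} for a line through the centroid.
\end{proof}

\begin{lemma}\label{lemma-limit}
Let $C_1\supset C_2\supset\cdots$ be cells with $|C_k|\to0$, and let $K$ be their intersection. Along a subsequence, the conditional laws of $(T_1,T_2)$ on $C_k$ converge weakly to a law $\pi_\infty$ on $K$. Moreover, there is a unit vector $\zeta\in[0,\infty)^2$ such that the following holds for each $z\in K$:
\begin{enumerate}
\item We have $K\subset z+\R\zeta$, and $\pi_\infty$ is the law of $z+T_*\zeta$, where $T_*$ is log-concave with compact support.
\item The function $\gamma_*(s):=\gamma_1(z_1+s\zeta_1)+\gamma_2(z_2+s\zeta_2)$ belongs to $\mathcal G$.
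\end{enumerate}
\end{lemma}

\begin{proof}
The set $K$ is compact, convex and closed under minima and maxima, and it has area zero. Two incomparable points of $K$ would span, with their minimum and maximum, a rectangle in $K$. Thus $K$ is a point or a segment with a nonnegative direction. The conditional laws are log-concave and supported in $C_1$, which gives the convergence and (1). Assertion (2) follows from the closure properties of $\mathcal G$.
\end{proof}

\begin{proposition}\label{prop-U}
The statement $\mathrm U(n)$ holds for all $n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma-U1} and induction, we may assume that $n\ge2$, that $\mathrm U(n-1)$ holds, and that no $T_i$ is constant. Suppose that $f_{I_1\times I_2}$ has two critical points. Let $y$ be a global maximum point and $m\ne y$ another critical point. Then $C=I_1\times I_2$ satisfies
\begin{equation}\label{bad}
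f_C'(m)=0\quad\text{and}\quad f_C(y)\ge f_C(m).
\end{equation}
Since $f_C$ is additive in $C$, one of the two cells from Lemma~\ref{lemma-cut} again satisfies (\ref{bad}). We iterate, normalize and apply Lemma~\ref{lemma-limit}. In the limit, both relations in (\ref{bad}) hold for the function (\ref{smooth}) with $S=\gamma_*(T_*)+\sum_{i\ge3}\gamma_i(T_i)$. This contradicts $\mathrm U(n-1)$.
\end{proof}

\begin{remark}
Unimodality is preserved under weak limits. Hence Lemma~\ref{lemma-class} and Proposition~\ref{prop-U} recover Yamazato's theorem \cite{Yamazato}, which we have not used.
\end{remark}

\section{The concentration inequality}\label{sec-main}

This section contains the proof of (\ref{intro}). The sets $A$ and $B$ and the sum on the right-hand side will be localized at three different places. For this reason, the induction is carried out for three measures at once.

\begin{definition}
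Finite, compactly supported measures $(\mu^0,\mu^1,\mu)$ on $\R^d$ form a \emph{Pr\'ekopa triple} if
\[
\int\varphi^0\,d\mu^0\int\varphi^1\,d\mu^1\le\bigg(\int\varphi\,d\mu\bigg)^2
\]
for all continuous $\varphi^0,\varphi^1,\varphi\ge0$ satisfying $\varphi^0(s)\varphi^1(t)\le\varphi(\frac{s+t}2)^2$ for all $s,t$.
\end{definition}

The Pr\'ekopa--Leindler inequality (see \cite{Gardner}) is the same implication for Lebesgue measure and measurable functions. It shows that $(\mu,\mu,\mu)$ is a Pr\'ekopa triple for every compactly supported log-concave measure $\mu$ on $\R$.

\begin{lemma}\label{lemma-triple}
Let $(\mu^0,\mu^1,\mu)$ be a Pr\'ekopa triple.
\begin{enumerate}
\item For $c_0,c_1>0$, also $(c_0\mu^0,c_1\mu^1,\sqrt{c_0c_1}\,\mu)$ is a Pr\'ekopa triple. So are products of such triples, and weak limits of such triples with supports in a fixed compact set.
\item If $U,V,W$ are closed and $\frac12(U+V)\subset W$, then $(\mu^0|_U,\mu^1|_V,\mu|_W)$ is a Pr\'ekopa triple. In particular, $\mu^0(U)\mu^1(V)\le\mu(W)^2$.
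\item We have $\frac12(\supp\mu^0+\supp\mu^1)\subset\supp\mu$.
\item Let $d=1$ and $\mu^0,\mu^1\ne0$, and suppose that $\mu$ has a bounded upper semicontinuous density $p$. Then $\mu^0,\mu^1$ have bounded densities $p^0,p^1$ with $p^0(s)p^1(t)\le p(\frac{s+t}2)^2$ for all $s,t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For products we integrate one variable at a time, and the other assertions in (1) are immediate. For (2) we multiply the test functions by $e^{-N\operatorname{dist}(\cdot,U)}$, $e^{-N\operatorname{dist}(\cdot,V)}$ and $e^{-N\operatorname{dist}(\cdot,W)}$, respectively, and let $N\to\infty$. Applying (2) to small balls gives (3).

In (4), a covering of $\supp\mu^1$ provides $c>0$ such that, for every $\delta\le1$, some closed interval $V$ of length $\delta$ has $\mu^1(V)\ge c\delta$. By (2), every interval $U$ of length $\delta$ has $\mu^0(U)\le\|p\|_\infty^2\delta/c$. Thus $\mu^0$ has a bounded density, and so has $\mu^1$. By (2) again, the versions $p^j(s)=\liminf_{N}\frac N2\mu^j([s-\frac1N,s+\frac1N])$ satisfy the claimed inequality.
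\end{proof}

\begin{definition}
A \emph{component} $(\mu^0,\mu^1,\mu;\gamma^0,\gamma^1,\gamma)$ consists of a Pr\'ekopa triple on $\R$, in which $\mu$ is a log-concave probability measure, and of functions $\gamma^0,\gamma^1,\gamma\in\mathcal G$ with
\begin{equation}\label{slopes}
\gamma'\big(\tfrac{s+t}2\big)^2\le(\gamma^0)'(s)\,(\gamma^1)'(t),\quad s,t\in\R.
\end{equation}
\end{definition}

In the next two results we fix $h_0,h_1>0$ and put $h:=\sqrt{h_0h_1}$.

\begin{lemma}\label{lemma-one}
Let a component be given, and let $A^0,A^1\subset\R$ be compact sets with $|\gamma^j(A^j)|\le h_j$. If $T$ has the law $\mu$, then
\[
\mu^0(A^0)\,\mu^1(A^1)\le Q(\gamma(T),h)^2.
\]
\end{lemma}

\begin{proof}
We may assume that $P_j:=\mu^j(A^j)>0$. Since $P_0P_1\le1$, we may also assume that $\mu$ is not a point mass. Let $p,p^0,p^1$ be as in Lemma~\ref{lemma-triple}(4).

The density $q$ of $\gamma(T)$ is unimodal. Choose $c\ge0$ with $|\{q>c\}|\le h\le|\{q\ge c\}|$. Both sets are intervals, so there is an interval of length $h$ between them. Integrating $q$ over this interval gives
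\begin{equation}\label{bathtub}
Q(\gamma(T),h)\ge ch+\int(q-c)_+=ch+\int(p-c\gamma')_+.
\end{equation}
Put $\lambda:=ch/\sqrt{P_0P_1}$. If $\lambda\ge1$, we are done. Otherwise, let $c_j:=\lambda P_j/h_j$, so that $c_0c_1=c^2$, and let $u^j:=(p^j-c_j(\gamma^j)')_+$. For $x_j\ge y_j\ge0$ we have
\[
(x_0-y_0)(x_1-y_1)\le(\sqrt{x_0x_1}-\sqrt{y_0y_1})^2.
\]
Together with (\ref{slopes}) and Lemma~\ref{lemma-triple}(4), this yields
\[
u^0(s)u^1(t)\le\big[(p-c\gamma')_+\big(\tfrac{s+t}2\big)\big]^2.
\]
Integration over $A^j$ shows that $\int u^j\ge P_j-c_jh_j=(1-\lambda)P_j$. By the Pr\'ekopa--Leindler inequality,
\[
\int(p-c\gamma')_+\ge(1-\lambda)\sqrt{P_0P_1}=\sqrt{P_0P_1}-ch,
\]
and the assertion follows from (\ref{bathtub}).
\end{proof}

Given $n$ components with lower indices $i=1,\ldots,n$, we write $\mu^j=\bigotimes_i\mu_i^j$ and $\Gamma^j(t)=\sum_i\gamma_i^j(t_i)$, and we define $\mu$ and $\Gamma$ likewise.

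\begin{proposition}\label{prop-main}
Let $\kappa$ be a kernel with $\kappa\ge1$ on $[0,h]$. Let $n$ components be given, and let $A^0,A^1\subset\R^n$ be compact sets such that
\begin{equation}\label{lines}
|\Gamma^j(A^j\cap\Lambda)|\le h_j,\quad j=0,1
\end{equation}
for every line $\Lambda$ with a direction in $[0,\infty)^n$. Then
\[
\sqrt{\mu^0(A^0)\,\mu^1(A^1)}\le\max_{y\in\R}f(y),\quad\text{where }f(y):=\int\kappa(y-\Gamma)\,d\mu.
\]
\end{proposition}

\begin{proof}
For $n=1$ this follows from Lemma~\ref{lemma-one}. Let $n\ge2$, and assume the result for $n-1$. Let $m$ be the maximum point of $f$, and suppose, to the contrary, that
\[
\sqrt{\mu^0(A^0)\,\mu^1(A^1)}\ge\rho f(m)\quad\text{for some }\rho>1.
\]
If some $\mu_i$ is a point mass, then so are $\mu_i^0$ and $\mu_i^1$ by Lemma~\ref{lemma-triple}(3), and the product of their masses is at most one. Fixing the $i$-th coordinates then contradicts the induction hypothesis. By Lemma~\ref{lemma-triple}(4), we may therefore assume that all our measures have densities.

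\emph{Step 1: Bisection.} Let $\pi^j=\mu_1^j\otimes\mu_2^j$ and $\pi=\mu_1\otimes\mu_2$. We use the notation (\ref{fC}), where $T_i$ has the law $\mu_i$, and we put
\[
P_j(E):=\mu^j\big(A^j\cap(E\times\R^{n-2})\big),\quad E\subset\R^2.
\]
Call $(C^0,C^1,C)$ \emph{admissible} if $C$ is a cell, $C^0$ and $C^1$ are compact, and
\begin{equation}\label{adm}
\tfrac12(C^0+C^1)\subset C,\qquad f_C'(m)=0,\qquad\sqrt{P_0(C^0)P_1(C^1)}\ge\rho f_C(m).
\end{equation}
Then $P_j(C^j)>0$, because $f_C(m)>0$. The supports of $\pi^0,\pi^1,\pi$ are admissible.

Given admissible sets, let $\{\xi=c\}$, with a linear form $\xi$, be the line from Lemma~\ref{lemma-cut}. The function
\[
\tau\mapsto\frac{P_0(C^0\cap\{\xi\le c+\tau\})}{P_0(C^0)}-\frac{P_1(C^1\cap\{\xi\le c-\tau\})}{P_1(C^1)}
\]
is continuous and runs from $-1$ to $1$. We fix a zero $\tau$ and cut $C^0,C^1,C$ at the levels $c+\tau$, $c-\tau$, $c$ of $\xi$, respectively. The three lower parts satisfy the first two conditions in (\ref{adm}), and so do the three upper parts. By the choice of $\tau$, both sides of the third condition are additive under this cut. Hence the lower or the upper parts are admissible. Iterating, we obtain decreasing admissible sets $(C_k^0,C_k^1,C_k)$ with $|C_k|\to0$.

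\emph{Step 2: Passage to the limit.} By Lemma~\ref{lemma-triple} we have
\[
w_k:=\sqrt{\pi^0(C_k^0)\,\pi^1(C_k^1)}\big/\pi(C_k)\le1,
\]
and the measures
\[
\pi_k^j:=\frac{w_k}{\pi^j(C_k^j)}\,\pi^j|_{C_k^j}\quad(j=0,1),\qquad\pi_k:=\frac{1}{\pi(C_k)}\,\pi|_{C_k}
\]
form a Pr\'ekopa triple. Along a subsequence they converge weakly to a Pr\'ekopa triple $(\pi_\infty^0,\pi_\infty^1,\pi_\infty)$, with $\pi_\infty$, $K$ and $\zeta$ as in Lemma~\ref{lemma-limit}. Let $\mu_\infty^j$ and $\mu_\infty$ be the products of these limits with the remaining $n-2$ factors, and let $f_\infty(y)=\int\kappa(y-\Gamma)\,d\mu_\infty$. We divide the last two relations in (\ref{adm}) by $\pi(C_k)$. Since the sets $A^j$ are closed, the portmanteau theorem gives
\begin{equation}\label{limit}
f_\infty'(m)=0,\qquad\sqrt{\mu_\infty^0(A^0)\,\mu_\infty^1(A^1)}\ge\rho f_\infty(m)>0.
\end{equation}

\emph{Step 3: Reduction to $n-1$ components.} By (\ref{limit}) we can choose $z^j\in\supp\pi_\infty^j$. Lemma~\ref{lemma-triple}(3) shows that $z:=\frac12(z^0+z^1)\in K$ and that $\supp\pi_\infty^j\subset z^j+\R\zeta$. Let $\mu_*^0,\mu_*^1,\mu_*$ be the images of $\pi_\infty^0,\pi_\infty^1,\pi_\infty$ under the maps $x\mapsto(x-z^0)\cdot\zeta$, $x\mapsto(x-z^1)\cdot\zeta$ and $x\mapsto(x-z)\cdot\zeta$. These maps respect midpoints, so the images form a Pr\'ekopa triple, and $\mu_*$ is log-concave. Define $\gamma_*$ as in Lemma~\ref{lemma-limit}, and put
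\[
\gamma_*^j(s):=\gamma_1^j(z_1^j+s\zeta_1)+\gamma_2^j(z_2^j+s\zeta_2).
\]
By (\ref{slopes}) and the Cauchy--Schwarz inequality,
\[
\gamma_*'\big(\tfrac{s+t}2\big)\le\sum_{i=1}^2\zeta_i\sqrt{(\gamma_i^0)'(z_i^0+s\zeta_i)\,(\gamma_i^1)'(z_i^1+t\zeta_i)}\le\sqrt{(\gamma_*^0)'(s)\,(\gamma_*^1)'(t)}.
\]
Thus we have a new component, which replaces the first two. The compact sets
\[
\{(s,t_3,\ldots,t_n):(z^j+s\zeta,t_3,\ldots,t_n)\in A^j\}
\]
satisfy (\ref{lines}) for the new system, because $\zeta\ge0$. Their measures are $\mu_\infty^j(A^j)$. The induction hypothesis and (\ref{limit}) now give $\rho f_\infty(m)\le\max f_\infty$. But $f_\infty$ is strictly unimodal by Proposition~\ref{prop-U}, and $f_\infty'(m)=0$. Hence $\max f_\infty=f_\infty(m)$, which contradicts $\rho>1$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $X=(X_1,\ldots,X_n)$ have independent coordinates with laws in $\mathcal C$; in particular, each coordinate may be selfdecomposable or log-concave. Let $a,b\in(0,\infty)^n$, and let $A,B\subset\R^n$ be Borel sets with $\ell_a(A),\ell_b(B)<\infty$. Then
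\[
\P(X\in A)\,\P(X\in B)\le Q\bigg(\sum_{i=1}^n\sqrt{a_ib_i}\,X_i,\ \sqrt{\ell_a(A)\,\ell_b(B)}\bigg)^2.
\]
\end{theorem}

\begin{proof}
By inner regularity we may assume that $A$ and $B$ are compact. Let $S=\sum_i\sqrt{a_ib_i}X_i$, let $h_0>\ell_a(A)$ and $h_1>\ell_b(B)$, and put $h=\sqrt{h_0h_1}$. By Lemma~\ref{lemma-usc} it suffices to establish the bound $Q(S,h)^2$.

Suppose first that $X_i=\sum_l\gamma_{il}(T_{il})$ are finite sums of independent elementary variables, and write $X=x(T)$. If $\mu_{il}$ is the law of $T_{il}$, then
\[
\big(\mu_{il},\mu_{il},\mu_{il};\ a_i\gamma_{il},\ b_i\gamma_{il},\ \sqrt{a_ib_i}\,\gamma_{il}\big)
\]
is a component, because $\gamma_{il}'$ is log-convex. Let $A^0$ and $A^1$ be the intersections of $x^{-1}(A)$ and $x^{-1}(B)$ with the support of $T$. Along a line with nonnegative direction, $x$ is nondecreasing and $\Gamma^0=a\cdot x$ is strictly increasing. Hence the image under $x$ of any compact segment of this line, parametrized by $a\cdot x$, extends to an $a$-chain. The same holds for $b$, and (\ref{lines}) follows.

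For $\delta>0$ and sufficiently small $\epsilon$, the kernel $\kappa=(1+\delta)\one_{[-\delta,h+\delta]}*\phi_\epsilon$ is at least one on $[0,h]$. Proposition~\ref{prop-main} yields
\[
\sqrt{\P(X\in A)\,\P(X\in B)}\le\max_y\E[\kappa(y-S)]\le(1+\delta)\,Q(S,h+2\delta),
\]
and we let $\delta\downarrow0$.

In general, $X$ is the limit in law of vectors $X^{(m)}$ of the type just considered. By Lemma~\ref{lemma-thick} there is $\delta>0$ with $\ell_a(A_\delta)<h_0$ and $\ell_b(B_\delta)<h_1$. We have $\P(X\in A)\le\liminf_m\P(X^{(m)}\in A_\delta)$, and likewise for $B$. The first part of the proof and Lemma~\ref{lemma-usc} give the required bound.
\end{proof}

\section{A characterization of selfdecomposable processes}\label{sec-char}

We now apply Theorem~\ref{thm-main} to slabs, and show that the resulting concavity singles out the selfdecomposable L\'evy processes.

\begin{theorem}\label{thm-B}
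Let $X_1,\ldots,X_n$ be independent with laws in $\mathcal C$. Then
\[
(t_0,t_1,\ldots,t_n)\mapsto\ln Q\bigg(\sum_{i=1}^ne^{t_i}X_i,\ e^{t_0}\bigg)
\]
is concave on $\R^{n+1}$. The function $\ln M(\sum_ie^{t_i}X_i)$ is either identically $+\infty$ or finite and concave on $\R^n$.
\end{theorem}

\begin{proof}
Applying Theorem~\ref{thm-main} to two slabs and taking the supremum over their positions gives midpoint concavity. The function is finite, and it is measurable by Lemma~\ref{lemma-usc}. Hence it is concave. For the second assertion we subtract $t_0$ and let $t_0\to-\infty$ in the concavity inequality. The limit never takes the value $-\infty$, so one infinite value makes all values infinite.
\end{proof}

For example, for every tempered stable variable $X$ the ratio $Q(X,2h)/Q(X,h)$ is nonincreasing in $h>0$. If a bilateral Gamma density is bounded, then its height is log-concave in $(\ln\lambda^+,\ln\lambda^-)$.

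\begin{theorem}\label{thm-char}
For a real L\'evy process $X$, conditions (1) and (2) below are equivalent. If $X$ is a subordinator, they are also equivalent to (3).
\begin{enumerate}
\item The law of $X_1$ is selfdecomposable.
\item For every $t>0$ and every $Y$ with a log-concave density, independent of $X$, the function $s\mapsto\ln M(X_t+e^sY)$ is concave.
\item For every $t>0$, the function $s\mapsto\ln Q(X_t,e^s)$ is concave.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1), every $X_t$ is selfdecomposable, and Theorem~\ref{thm-B} gives (2) and (3). Let $F$ be the L\'evy measure of $X$. It has the form required in (\ref{k}) on $(0,\infty)$ if and only if $s\mapsto F((e^s,\infty))$ is convex.

Assume (2). For $p\ge4$ and $\epsilon\in(0,1]$ let
\[
g(x):=\exp(-x_+^p-\epsilon x^4),\qquad g_s(x):=g(e^{-s}x),
\]
and let $Y$ have a density proportional to $g(-x)$. If $(P_t)$ denotes the semigroup of $X$, then $M(X_t+e^sY)$ is a constant multiple of $e^{-s}\|P_tg_s\|_\infty$. Thus $\ln\|P_tg_s\|_\infty$ is concave in $s$.

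Since $g_s\in C_0^2(\R)$, we have $P_tg_s=g_s+t\mathcal Lg_s+o(t)$ uniformly for $t\downarrow0$, where $\mathcal L$ is the generator and $\mathcal Lg_s\in C_0(\R)$, see \cite[Thm.~31.5]{Sato}. The maximum $g_s(0)=1$ is unique, and $g_s'(0)=g_s''(0)=0$. Therefore
\[
-\lim_{t\downarrow0}\frac1t\ln\|P_tg_s\|_\infty=-\mathcal Lg_s(0)=\int(1-g_s)\,dF,
\]
and this function of $s$ is convex. We let $\epsilon\downarrow0$ and $p\to\infty$, using $1-g(x)\le\min\{1,2x^4\}$. It follows that
\[
s\mapsto F((e^s,\infty))+(1-e^{-1})F(\{e^s\})
\]
is convex. In particular it is continuous, so the second term vanishes. The same argument applies to $-X$, and (1) follows.

Finally, let $X$ be a subordinator satisfying (3), and let $h,\delta>0$. An interval with left endpoint above $\delta$ has probability at most $\P(X_t>\delta)$, which tends to zero. Hence, for small $t$,
\[
\P(X_t\le h)\le Q(X_t,h)\le\P(X_t\le h+\delta).
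\]
We have $\P(X_t>x)/t\to F((x,\infty))$ whenever $F(\{x\})=0$, see \cite[Cor.~8.9]{Sato}. Thus the convex functions $-t^{-1}\ln Q(X_t,e^s)$ converge to $F((e^s,\infty))$ for a dense set of $s$. Being right-continuous, the latter function is convex.
\end{proof}

\section{Nonlinear functionals and equations driven by tempered stable processes}\label{sec-sde}

Our last topic is the case $A=B$ of Theorem~\ref{thm-main}. For real random variables we write $U\prec V$ if
\[
\P(U\in E)\le Q(V,|E|)\quad\text{for all Borel sets $E$ with $|E|<\infty$.}
\]
This relation implies $Q(U,\cdot)\le Q(V,\cdot)$, and so it is transitive.

\begin{lemma}\label{lemma-order}
The relation $\prec$ is preserved under convergence in law. If $U\prec V$ and $V$ has a density $q$, then $U$ has a density $p$, and $\|p\|_r\le\|q\|_r$ for all $r\in[1,\infty]$.
\end{lemma}

\begin{proof}
For open $E$, the defining inequality passes to the limit by the portmanteau theorem and Lemma~\ref{lemma-usc}. It extends to Borel sets by outer regularity and the same lemma.

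If $V$ has a density, then $Q(V,0)=0$, so $U$ has a density. For $c>0$ and $E=\{p>c\}$ we get
\[
\int(p-c)_+\le Q(V,|E|)-c|E|\le\int(q-c)_+.
\]
This settles $r=\infty$. For $1<r<\infty$ we integrate against $r(r-1)c^{r-2}\,dc$.
\end{proof}

\begin{theorem}\label{thm-LO}
Let $X_1,\ldots,X_n$ be independent with laws in $\mathcal C$, and let $a\in(0,\infty)^n$. Let $\Phi:\R^n\to\R$ be a Borel function with
\begin{equation}\label{expand}
\Phi(x')-\Phi(x)\ge a\cdot(x'-x)\quad\text{whenever }x\le x'.
\end{equation}
Then $\Phi(X)\prec a\cdot X$. If the $X_i$ are identically distributed, then moreover
\[
a\cdot X\prec(a_1\cdots a_n)^{1/n}(X_1+\cdots+X_n).
\]
\end{theorem}

\begin{proof}
For an $a$-chain $c$, the map $\Phi\circ c$ has a $1$-Lipschitz inverse on its range. Hence $\ell_a(\Phi^{-1}(E))\le|E|$, and Theorem~\ref{thm-main} with $b=a$ and $A=B=\Phi^{-1}(E)$ gives the first assertion. In particular, $\P(a\cdot X\in E)\le Q(a\cdot X,|E|)$.

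For identically distributed variables and $h>0$, the function $\ln Q(\sum_ie^{t_i}X_i,h)$ is concave and invariant under permutations of the $t_i$. It therefore does not decrease when each $t_i$ is replaced by the mean of $t_1,\ldots,t_n$. The case $h=0$ follows from Lemma~\ref{lemma-usc}.
\end{proof}

\begin{remark}
Infinite divisibility alone is not sufficient. Let $X_1,X_2$ be independent Poisson variables with mean one, $a=(1,\sqrt2)$ and $\Phi(x)=\sqrt2(x_1+x_2)$. Then (\ref{expand}) holds, but $Q(\Phi(X),0)=2e^{-2}$ and $Q(a\cdot X,0)=e^{-2}$.

For positive variables with log-concave logarithms, Yu \cite{Yu} compares the distribution functions of weighted sums by applying the Pr\'ekopa--Leindler inequality in logarithmic coordinates. There, the relevant sets are convex in these coordinates, whereas our slabs are not.
\end{remark}

\begin{theorem}\label{thm-sde}
Let $X$ be a selfdecomposable L\'evy process and $T>0$. Let $b:[0,T]\times\R\to\R$ be continuous, and Lipschitz in $x$ uniformly in $t$. Suppose that, for some $L\in\R$, the function $x\mapsto b(t,x)+Lx$ is nondecreasing for each $t$. Then, for every $y\in\R$, the solution of
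\[
Y_t=y+\int_0^tb(s,Y_s)\,ds+X_t
\]
satisfies
\begin{equation}\label{OU}
Y_T\prec\int_0^Te^{-L(T-s)}\,dX_s\prec e^{-LT/2}X_T.
\end{equation}
If $X_T$ has the density $q_T$, then $Y_T$ has a density $p_T$, and
\begin{equation}\label{Lr}
\|p_T\|_r\le e^{\frac{LT}2(1-\frac1r)}\,\|q_T\|_r,\quad r\in[1,\infty].
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta=T/n$ with $L\delta<1$. Put $t_i=i\delta$ and $\Delta_i=X_{t_i}-X_{t_{i-1}}$, and consider the Euler scheme
\[
y_0=y,\qquad y_i=y_{i-1}+\delta\,b(t_{i-1},y_{i-1})+\Delta_i.
\]
If $\Delta\le\Delta'$, then by induction
\[
y_i'-y_i\ge(1-L\delta)(y_{i-1}'-y_{i-1})+\Delta_i'-\Delta_i\ge0.
\]
Thus $y_n$, as a function of $\Delta$, satisfies (\ref{expand}) with $a_i=(1-L\delta)^{n-i}$. Theorem~\ref{thm-LO} gives
\[
y_n\prec\sum_{i=1}^n(1-L\delta)^{n-i}\Delta_i\prec(1-L\delta)^{(n-1)/2}X_T.
\]
If $K$ is the Lipschitz constant of $b$, the discrete Gronwall inequality yields
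\[
|y_n-Y_T|\le e^{KT}\sum_{i=1}^n\int_{t_{i-1}}^{t_i}|b(s,Y_s)-b(t_{i-1},Y_{t_{i-1}})|\,ds.
\]
This tends to zero pathwise, because $s\mapsto b(s,Y_s)$ is c\`adl\`ag. The special case $b(t,x)=-Lx$, $y=0$ shows that the weighted sum converges to the integral in (\ref{OU}). Both assertions now follow from Lemma~\ref{lemma-order}.
\end{proof}

\begin{remark}
The Ornstein--Uhlenbeck process is extremal in (\ref{OU}), and the Lipschitz constant of $b$ does not enter the bounds. Taking a Brownian motion for $X$ and letting $L\to0$ shows that the factor $\frac12$ in (\ref{Lr}) cannot be improved. Absolute continuity of $Y_T$ for more general L\'evy processes is studied in \cite{NS}.

For a tempered stable process, $X_T$ has an integrable characteristic function if $\max\{\beta^+,\beta^-\}>0$, and also in the bilateral Gamma case if $T(\alpha^++\alpha^-)>1$. In these cases (\ref{Lr}) gives a finite bound for the transition density which is uniform in the starting point, whatever the skewness of the noise.
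\end{remark}

\begin{thebibliography}{99}

\bibitem{AGKW} M.~Aizenman, F.~Germinet, A.~Klein, S.~Warzel, On Bernoulli decompositions for random variables, concentration bounds, and spectral localization, \emph{Probab. Theory Related Fields} 143 (2009), 219--238.

\bibitem{Borell} C.~Borell, Convex measures on locally convex spaces, \emph{Ark. Mat.} 12 (1974), 239--252.

\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi, B.~Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, \emph{J. Funct. Anal.} 214 (2004), 410--427.

\bibitem{Erdos} P.~Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{ENT} A.~Eskenazis, P.~Nayar, T.~Tkocz, Gaussian mixtures: entropy and geometric inequalities, \emph{Ann. Probab.} 46 (2018), 2908--2945.

\bibitem{Gardner} R.~J.~Gardner, The Brunn--Minkowski inequality, \emph{Bull. Amer. Math. Soc.} 39 (2002), 355--405.

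\bibitem{Grunbaum} B.~Gr\"unbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, \emph{Pacific J. Math.} 10 (1960), 1257--1261.

\bibitem{Harper} L.~H.~Harper, The morphology of partially ordered sets, \emph{J. Combin. Theory Ser. A} 17 (1974), 44--58.

\bibitem{Ibragimov} I.~A.~Ibragimov, On the composition of unimodal distributions, \emph{Theory Probab. Appl.} 1 (1956), 255--260.

\bibitem{KT} U.~K\"uchler, S.~Tappe, Tempered stable distributions and processes, \emph{Stochastic Process. Appl.} 123 (2013), 4256--4293.

\bibitem{LSX} Y.~Liu, Q.~Sun, G.~Xiong, The centered logarithmic Brunn--Minkowski inequality, arXiv:2610.10152.

\bibitem{LS} L.~Lov\'asz, M.~Simonovits, Random walks in a convex body and an improved volume algorithm, \emph{Random Structures Algorithms} 4 (1993), 359--412.

\bibitem{MPV} T.~Mitsis, C.~Pelekis, V.~Vlas\'ak, A continuous analogue of Erd\H{o}s' $k$-Sperner theorem, arXiv:1904.09625.

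\bibitem{NS} I.~Nourdin, T.~Simon, On the absolute continuity of L\'evy processes with drift, \emph{Ann. Probab.} 34 (2006), 1035--1051.

\bibitem{OpenAI} OpenAI, The logarithmic Brunn--Minkowski conjecture, preprint, September 2026.

\bibitem{PW} L.~E.~Payne, H.~F.~Weinberger, An optimal Poincar\'e inequality for convex domains, \emph{Arch. Rational Mech. Anal.} 5 (1960), 286--292.

\bibitem{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{SY} K.~Sato, M.~Yamazato, On distribution functions of class $L$, \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978), 273--308.

\bibitem{Yamazato} M.~Yamazato, Unimodality of infinitely divisible distribution functions of class $L$, \emph{Ann. Probab.} 6 (1978), 523--531.

\bibitem{Yu} Y.~Yu, Some stochastic inequalities for weighted sums, \emph{Bernoulli} 17 (2011), 1044--1053.

\bibitem{Dar} \emph{A proof of Dar's conjecture}, preprint, arXiv:2612.29265.

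\end{thebibliography}

\end{document}
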